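\documentclass[11pt]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\hgt}{\mathrm{height}}
\newcommand{\Bzero}{\mathbf{0}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\oPhi}{\overline{\Phi}}

\begin{document}

\title[The combinatorial $R$-matrix via a maximum principle]
{A short proof of the uniform realization of the combinatorial $R$-matrix}
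\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum alcove model describes tensor products of column shape
Kirillov--Reshetikhin crystals of untwisted affine type. Lenart and Lubovsky
proved that its quantum Yang--Baxter moves are crystal isomorphisms preserving
weight and height. They deduced that the model is independent of the chosen
alcove path and that, for perfect tensor factors, the moves compute the
combinatorial $R$-matrix. We give a short proof of their theorem. We express
each crystal operator through the running maximum of one sequence of numbers,
and show that a move does not alter this running maximum outside the segment on
which it acts. Separately, we prove their conjecture that a composition of
moves depends only on its first and last alcove paths, which removes the
perfectness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

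A \emph{crystal} \cite{Kas} is a graph with colored arrows that records the
behavior at $q=0$ of a representation of a quantum group. For affine Lie
algebras, the basic finite examples are the \emph{Kirillov--Reshetikhin (KR)
crystals}. Reordering the factors in a tensor product of these gives an
isomorphic crystal. The isomorphism is unique, and is known as the
\emph{combinatorial $R$-matrix}.

The \emph{quantum alcove model} \cite{LL1} extends the alcove model of Lenart
and Postnikov \cite{LP1,LP2}. It depends on the choice of a sequence of roots,
called a $\lambda$-chain. For a lexicographic choice, it describes tensor
products of column shape KR crystals \cite{LNSSS2}. Lenart and Lubovsky
\cite{LL2} related the different choices by \emph{quantum Yang--Baxter moves},
extending the classical moves of \cite{Len}. Their main theorem says that these
moves preserve weight and height and commute with the crystal operators. The
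realization of the $R$-matrix follows from it.

The hard part is the commutation. In \cite[Section~4]{LL2}, the data defining a
crystal operator are encoded as a word in four letters. The subword affected by
a move is shown to have one of six shapes, the shapes are matched with five
conditions on Weyl group elements, and the operator is then followed through
the resulting cases. We know of no other proof. Kouno, Lenart, and Naito
\cite{KLN} extended the moves, and the invariance of weight and height, to
non-dominant weights. Braid moves on alcove walks for classical highest weight
crystals are studied in recent work of Wang \cite{Wan}.

In this paper we replace the classification by one formula and one inequality.
To an element of the model and a color $p$ we attach numbers
$a_0,\ldots,a_n\in\frac12\Z$. The element is a sequence $w_0,\ldots,w_n$ in the
Weyl group, and $f_p$ reflects $w_i$ exactly when
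\[
\max(a_0,\ldots,a_i)=\lfloor\max(a_0,\ldots,a_n)\rfloor
\]
(Proposition~\ref{prop:run}). On the segment changed by a move, $a_i$ attains
its maximum at an endpoint (Lemma~\ref{lem:max}). A move is characterized by
fixing the $w_i$ which are not interior to that segment, so the commutation
follows at once.

Running extrema are a familiar way to express root operators on continuous
paths \cite{Lit,BBO}. From \cite{LL2} we keep the underlying geometry: the
hyperplanes of the segment have a common point, and the last alcove of the
segment lies beyond all of them. We also need a sign property of the quantum
Bruhat graph known from \cite{LL1,LNSSS1}. We prove these facts directly, and
assume no result of \cite{LL2}. The results we do quote are the earlier ones
needed to define the crystal and the moves, and to identify the model with KR
crystals.

Section~\ref{sec:further} is not needed for the main theorem. It recovers the
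reduction of the moves to rank $2$, and proves \cite[Conjecture~3.12]{LL2}.
Numbers of statements in \cite{LL2} refer to its arXiv version of March 2015.

\section{Background}

\subsection{Root systems}
Let $\Phi$ be a finite irreducible crystallographic root system, with positive
roots $\Phi^+$, simple roots $\alpha_1,\ldots,\alpha_r$, fundamental weights
$\omega_1,\ldots,\omega_r$, and highest root $\widetilde\alpha$. Let $\rho$ be
half the sum of the positive roots. Put $\alpha_0:=-\widetilde\alpha$ and
$s_p:=s_{\alpha_p}$ for $0\le p\le r$. For a root $\beta$, let $|\beta|$ be the
positive one of $\pm\beta$, and set
\[
\chi(\beta):=0\ \text{ if }\beta>0,\qquad \chi(\beta):=1\ \text{ if }\beta<0 .
\]
The hyperplanes $H_{\beta,k}:=\{v:\inner{v}{\beta^\vee}=k\}$, for
$\beta\in\Phi$ and $k\in\Z$, cut the ambient space into open \emph{alcoves}.
The reflections in them generate the affine Weyl group $W_{\rm aff}$. We write
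$A_\circ$ for the alcove on which $0<\inner{v}{\beta^\vee}<1$ for all
$\beta>0$.

A \emph{rank $2$ subsystem} $\oPhi$ is the set of roots of a dihedral
reflection subgroup, and $\oPhi^+:=\oPhi\cap\Phi^+$. A \emph{reflection
ordering} \cite{Dye} is a total order on the positive roots which lists each
such $\oPhi^+$ in one of its two angular orders.

\subsection{Weyl groups}
Let $W$ be the Weyl group, with length function $\ell$. For $w\in W$ and
$\beta>0$, the \emph{quantum Bruhat graph} $\QB(W)$ has an edge
$w\to ws_\beta$, labeled $\beta$, when
\begin{equation}\label{eq:edge}
\ell(ws_\beta)-\ell(w)+2\chi(w\beta)\inner{\rho}{\beta^\vee}=1 .
\end{equation}
It is a \emph{down edge} if $w\beta<0$. The \emph{weight} of a path is the sum
of $\beta^\vee$ over the labels $\beta$ of its down edges.

\begin{theorem}[\cite{BFP}]\label{thm:bfp}
Let $u,w\in W$.
\begin{enumerate}
\item For each reflection ordering of $\Phi^+$, exactly one path from $u$ to
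$w$ has strictly increasing labels.
\item Let $\oPhi$ be a rank $2$ subsystem. The number of paths from $u$ to $w$
of a given weight, with strictly increasing labels in $\oPhi^+$, is the same
for the two reflection orderings of $\oPhi^+$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem~6.4]{BFP}. Part (2) is the Yang--Baxter equation for
the quantum Bruhat operators \cite[Sections~3--4]{BFP}, read coefficient by
coefficient. (To match conventions, invert the Weyl group elements and exchange
roots with coroots.)

\subsection{Kirillov--Reshetikhin crystals}\label{sec:kr}
For a sequence $\bd=(d_1,\ldots,d_s)$ in $\{1,\ldots,r\}$, let
$B^{\otimes\bd}:=B^{d_1,1}\otimes\cdots\otimes B^{d_s,1}$ be the tensor product
of column shape KR crystals for the untwisted affine algebra attached to
$\Phi$. It has operators $e_p,f_p$ for $0\le p\le r$, a (tail) energy function
$D$, and a single vertex of weight $\omega_{d_1}+\cdots+\omega_{d_s}$. If
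$\bd'$ is a permutation of $\bd$, we denote the combinatorial $R$-matrix by
$R:B^{\otimes\bd}\to B^{\otimes\bd'}$.

An arrow $b\to f_p(b)$ is \emph{dual Demazure} unless $p=0$ and
$f_0^2(b)=\Bzero$. If all the factors are perfect, the dual Demazure arrows
connect $B^{\otimes\bd}$; see \cite[Section~2]{LL1}.

\subsection{The quantum alcove model}\label{sec:model}
Fix a dominant weight $\lambda$. Take a shortest sequence of successively
adjacent alcoves
\[
A_\circ=A_0,\ A_1,\ \ldots,\ A_n=A_\circ-\lambda .
\]
Its $i$th step crosses a hyperplane $H_i=H_{\beta_i,-l_i}$ in the direction
$-\beta_i$, where $\beta_i>0$ and $l_i=\#\{j<i:\beta_j=\beta_i\}$. The sequence
$\Gamma=(\beta_1,\ldots,\beta_n)$ is a \emph{$\lambda$-chain}. Let
$r_i:=s_{\beta_i}$, and let $\hr_i$ be the reflection in $H_i$.

For $J\subseteq[n]:=\{1,\ldots,n\}$ and $0\le i\le n$, put
\[
w_i=w_i(J):=\prod_{j\in J,\ j\le i}r_j ,\qquad
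\hw_i=\hw_i(J):=\prod_{j\in J,\ j\le i}\hr_j ,
\]
with $j$ increasing from left to right. The subset $J$ is \emph{admissible} if
$w_{j-1}\to w_j$ is an edge of $\QB(W)$ for each $j\in J$. Let $\A(\Gamma)$ be
the set of admissible subsets. The \emph{weight} and \emph{height} of
$J\in\A(\Gamma)$ are
\[
\mu(J):=-\hw_n(-\lambda),\qquad
\hgt(J):=\sum_{j\in J,\ w_{j-1}\beta_j<0}
\bigl(\inner{\lambda}{\beta_j^\vee}-l_j\bigr).
\]

To define $f_p(J)$, write $\alpha:=\alpha_p$ and
\[
\delta_i:=w_i^{-1}\alpha,\qquad
h_i(v):=-\inner{\hw_i(v)}{\alpha^\vee},\qquad
I:=\{i\in[n]:\delta_{i-1}=\pm\beta_i\}\cup\{n+1\}.
\]
The affine function $h_i$ satisfies
\begin{equation}\label{eq:slope}
h_i(v)=h_i(y)-\inner{v-y}{\delta_i^\vee}\qquad\text{for all }v,y .
\end{equation}
For $i\in I\cap[n]$, the function $h_{i-1}$ has a constant integer value $L_i$
on $H_i$. Put $L_{n+1}:=h_n(-\lambda)\in\Z$ and $M:=\max_{i\in I}L_i$. If
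$M\le\chi(\alpha)$, then $f_p(J):=\Bzero$. Otherwise
\begin{equation}\label{eq:f}
f_p(J):=(J\setminus\{m\})\cup\{k\},
\end{equation}
where $m$ is the first element of $I$ with $L_m=M$, and $k$ is its predecessor
in $I$. In \cite{LL1,LL2}, our $n+1$, $L_i$, and $\chi(\alpha)$ are written
$\infty$, $\mathrm{sgn}(\alpha)l_i^J$, and $\delta_{p,0}$; see also
Remark~\ref{rem:g}.

By \cite{LL1}, $f_p$ maps $\A(\Gamma)$ to $\A(\Gamma)\cup\{\Bzero\}$, and the
operator $e_p$ is its partial inverse. The link with KR crystals uses a
particular $\lambda$-chain $\Gamma_{\rm lex}$, the lex $\lambda$-chain of
\cite[Proposition~4.2]{LP2}, which we fix.

\begin{theorem}[\cite{LNSSS2}]\label{thm:kr}
Let $\lambda=\omega_{d_1}+\cdots+\omega_{d_s}$. There is a weight-preserving
bijection $\Psi_\bd:\A(\Gamma_{\rm lex})\to B^{\otimes\bd}$ under which the
arrows of $\A(\Gamma_{\rm lex})$ correspond exactly to the dual Demazure
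arrows, and $D(\Psi_\bd(J))+\hgt(J)$ is constant.
\end{theorem}

\section{The main results}

\subsection{Quantum Yang--Baxter moves}\label{sec:moves}
Suppose that a segment $\beta_{t+1},\ldots,\beta_{t'}$ of $\Gamma$ lists the
positive roots of a rank $2$ subsystem $\oPhi$, each once. Let $\Gamma'$ be the
result of reversing this segment.

\begin{proposition}[\cite{Len}]\label{prop:chains}
The segment is a reflection ordering of $\oPhi^+$, and $\Gamma'$ is a
$\lambda$-chain. Any two $\lambda$-chains are joined by a sequence of such
reversals.
\end{proposition}

We call $\{t+1,\ldots,t'\}$ the \emph{window}. An index $0\le i\le n$ is
\emph{exterior} if $i\le t$ or $i\ge t'$. The alcove paths of $\Gamma$ and
$\Gamma'$ have the same $A_i$ for exterior $i$, and in the window they cross
the same hyperplanes in opposite orders.

The \emph{quantum Yang--Baxter move} $Y:\A(\Gamma)\to\A(\Gamma')$ of
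\cite{LL2} is the bijection characterized by
\begin{equation}\label{eq:Y}
w_i(Y(J))=w_i(J)\qquad\text{for all exterior }i .
\end{equation}
To see that it is well defined, note that each of the two orders of the segment
extends to a reflection ordering of $\Phi^+$ (take any one, or its reverse). By
Theorem~\ref{thm:bfp}(1), each order allows at most one path from $w_t$ to
$w_{t'}$. By Theorem~\ref{thm:bfp}(2), if one of these paths exists then so
does the other, and they have the same weight.

\subsection{Properties of the moves}
The following theorem comprises Propositions~3.6 and~3.7 and Theorem~3.8 of
\cite{LL2}. We prove it in Section~\ref{sec:proof}. Put $Y(\Bzero):=\Bzero$.

\begin{theorem}\label{thm:main}
For all $J\in\A(\Gamma)$ and $0\le p\le r$,
\[
\mu(Y(J))=\mu(J),\qquad \hgt(Y(J))=\hgt(J),\qquad Y(f_p(J))=f_p(Y(J)).
\]
\end{theorem}

\subsection{Corollaries}
We deduce Corollaries~3.9, 3.10, and~3.14 of \cite{LL2} in the same way as is
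done there. The first two are immediate from Theorem~\ref{thm:main} and
Proposition~\ref{prop:chains}.

\begin{corollary}\label{cor:indep}
For any two $\lambda$-chains $\Gamma$ and $\Gamma'$ there is a composition of
moves $\A(\Gamma)\to\A(\Gamma')$, and each such composition is an affine
crystal isomorphism preserving weight and height. Hence
Theorem~{\rm\ref{thm:kr}} holds for every $\lambda$-chain $\Gamma$, with the
bijection $\Psi_{\bd,\Gamma}$ obtained by moving from $\Gamma$ to
$\Gamma_{\rm lex}$ and then applying $\Psi_\bd$.
\end{corollary}

Now let $\bd'$ be a permutation of $\bd$. Let $\Gamma$ and $\Gamma'$ be the
$\lambda$-chains formed by concatenating $\omega_d$-chains in the orders $\bd$
and $\bd'$.

\begin{corollary}\label{cor:R}
If the factors of $B^{\otimes\bd}$ are perfect, then every composition of moves
$Z:\A(\Gamma)\to\A(\Gamma')$ realizes the combinatorial $R$-matrix:
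\[
\Psi_{\bd',\Gamma'}\circ Z=R\circ\Psi_{\bd,\Gamma}.
\]
\end{corollary}

\begin{proof}
Both sides are weight-preserving isomorphisms onto the graph of dual Demazure
arrows of $B^{\otimes\bd'}$. They agree at the only vertex of weight $\lambda$,
and the graph is connected.
\end{proof}

The perfectness hypothesis is removed in Corollary~\ref{cor:all}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $J\in\A(\Gamma)$ and $\alpha=\alpha_p$, and keep the notation of
Section~\ref{sec:model}.

\subsection{Revisiting the crystal operators}
The first lemma is known \cite{LL1}; it is also a consequence of the diamond
lemma in \cite{LNSSS1}. We prove it by counting inversions.

\begin{lemma}\label{lem:sign}
Let $w\to ws_\beta$ be an edge of $\QB(W)$, and let $\delta:=w^{-1}\alpha$. If
$\delta>0$ and $s_\beta\delta<0$, then $\delta=\beta$.
\end{lemma}

\begin{proof}
Let $S:=\{\eta>0:s_\beta\eta<0\}$, which contains $\beta$ and $\delta$. We have
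$\ell(w)=\sum_{\eta>0}\chi(w\eta)$, and $s_\beta$ permutes $\Phi^+\setminus S$.
So \eqref{eq:edge} reads
\begin{equation}\label{eq:T}
\sum_{\eta\in S}T(\eta)=1,\qquad\text{where}\quad
T(\eta):=\chi(ws_\beta\eta)-\chi(w\eta)+\chi(w\beta)\inner{\eta}{\beta^\vee}.
\end{equation}
Put $\gamma:=w\beta$. For $\eta\in S$ we have $\inner{\eta}{\beta^\vee}\ge1$,
and this gives $T(\eta)\ge0$. Indeed, that is clear if $\gamma<0$; if
$\gamma>0$, then $ws_\beta\eta=w\eta-\inner{\eta}{\beta^\vee}\gamma$ is
negative whenever $w\eta$ is. Since $T(\beta)=1$, all other terms vanish. It
therefore suffices to show that
\[
T(\delta)=\chi(\alpha-c\gamma)-\chi(\alpha)+c\,\chi(\gamma)>0,
\qquad\text{where}\quad
c:=\inner{\delta}{\beta^\vee}=\inner{\alpha}{\gamma^\vee}\ge1 .
\]
If $\alpha$ is simple, this holds because the roots $\gamma$ and
$\alpha-c\gamma$ are not both positive. If $\alpha=-\widetilde\alpha$, then
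$\gamma<0$ because $\widetilde\alpha$ is dominant; and when $c=1$ we also have
$\alpha-\gamma<0$, because $\widetilde\alpha$ is the highest root.
\end{proof}

Since $\hw_i(A_i)$ is an alcove, there is an integer $b_i$ such that
$b_i-1<h_i<b_i$ on $A_i$. Note that $b_0=\chi(\alpha)$. We define
\[
a_i:=b_i+\tfrac12\chi(\delta_i),\qquad a_i^*:=\max(a_0,\ldots,a_i)
\qquad(0\le i\le n).
\]
Thus $a_i$ is an integer exactly when $\delta_i>0$. Call $i\in[n]$ an
\emph{ascent} if $\delta_{i-1}=\beta_i$.

\begin{lemma}\label{lem:step}
The following hold.
\begin{enumerate}
\item If $i\in I$, then $L_i=b_{i-1}-\chi(\delta_{i-1})$.
\item If $i$ is an ascent, then $a_{i-1}=L_i$. Moreover, $a_i=L_i+\frac12$ if
$i\in J$, and $a_i=L_i+1$ if $i\notin J$.
\item If $i\in[n]$ is not an ascent, then $a_i\le a_{i-1}$, with equality when
$a_{i-1}\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $y\in H_i$, or $y=-\lambda$ if $i=n+1$. Then
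$0<\inner{v-y}{|\delta_{i-1}|^\vee}<1$ for $v\in A_{i-1}$, and we apply
\eqref{eq:slope}.

If $i\in J$, then $\hw_i(A_i)=\hw_{i-1}(A_{i-1})$, so $b_i=b_{i-1}$. In this
case $\delta_i=r_i\delta_{i-1}$, and by Lemma~\ref{lem:sign} we have
$\delta_{i-1}>0>\delta_i$ exactly when $i$ is an ascent. If $i\notin J$, then
$\delta_i=\delta_{i-1}$ and $h_i=h_{i-1}$. In this case $b_i-b_{i-1}$ is $1$,
$-1$, or $0$ according as $\delta_{i-1}$ is $\beta_i$, $-\beta_i$, or neither.
Together with (1), this gives (2) and (3).
\end{proof}

\begin{proposition}\label{prop:run}
Let $N:=\lfloor a_n^*\rfloor=\max_i b_i$. Then $f_p(J)\ne\Bzero$ if and only if
$N>\chi(\alpha)$, and in that case
\[
w_i(f_p(J))=
\begin{cases}
s_p\,w_i(J)&\text{if }a_i^*=N,\\
w_i(J)&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:step} throughout. We have $L_i\le b_{i-1}\le N$ for all
$i\in I$, so $f_p(J)=\Bzero$ if $N\le\chi(\alpha)$.

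Suppose that $N>\chi(\alpha)=b_0$, and let $k$ be the first index with $b_k=N$.
Then $k$ is an ascent, $k\notin J$, and $a_k=N$. Let $m$ be the successor of
$k$ in $I$. There is no ascent strictly between $k$ and $m$, so $a_i=N$ for
$k\le i<m$. Hence $L_m=N$, whereas $L_i\le b_{i-1}<N$ for $i\in I$ with
$i\le k$. So $M=N$, and $k,m$ are the indices in \eqref{eq:f}.

If $m\le n$, then $m$ is an ascent, because $\delta_{m-1}>0$. As $b_m\le N$, we
get $m\in J$ and $a_m=N+\frac12$. Whether or not $m\le n$, it follows that
$a_i^*=N$ exactly for $k\le i<m$.

Finally, $w_{i-1}r_i=s_pw_{i-1}$ at any ascent $i$. So adding $k$ to $J$
multiplies $w_k,w_{k+1},\ldots$ on the left by $s_p$, and removing $m$ undoes
this from $w_m$ on.
\end{proof}

\begin{remark}\label{rem:g}
In \cite{LL1,LL2}, the number $M$ is defined as the maximum of a piecewise
linear function $g_\alpha$. The vertices of its graph have heights $L_i$ and
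$b_i-\frac12$. By the proof above, the two definitions of $M$ both give $N$
when $N>\chi(\alpha)$, and both give at most $\chi(\alpha)$ otherwise. So they
define the same operator.
\end{remark}

\subsection{Lemmas on the window}
We return to the setting of Section~\ref{sec:moves}.

\begin{lemma}\label{lem:point}
The hyperplanes $H_{t+1},\ldots,H_{t'}$ have a common point $x$, and
\begin{equation}\label{eq:below}
-1<\inner{v-x}{\beta^\vee}<0\qquad
\text{for all }v\in A_{t'}\text{ and }\beta\in\oPhi^+ .
\end{equation}
\end{lemma}

\begin{proof}
Choose $x$ on the two of these hyperplanes which correspond to the simple roots
of $\oPhi$. Let $u\in A_t$ and $v\in A_{t'}$. For these two roots $\beta$, the
number $\inner{x}{\beta^\vee}$ is an integer and
\[
\inner{v}{\beta^\vee}<\inner{x}{\beta^\vee}<\inner{u}{\beta^\vee}.
\]
Positive coroots are sums of simple coroots, so the same holds for all
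$\beta\in\oPhi^+$. The hyperplane through $x$ orthogonal to $\beta$ is
therefore crossed in the window. No other hyperplane orthogonal to $\beta$ is
crossed there, which gives both assertions.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
We have $a_i\le\max(a_t,a_{t'})$ for $t\le i\le t'$.
\end{lemma}

\begin{proof}
The sequence rises only at ascents, so it suffices to show that $a_i\le a_{t'}$
for each ascent $i$ in the window. The reflections
$\hr_{t+1},\ldots,\hr_{t'}$ fix $x$, so $L:=h_j(x)$ is the same for all
$t\le j\le t'$. By Lemma~\ref{lem:step}(2), every ascent in the window starts
from the value $L$. In particular $L\in\Z$, and $a_i$ is $L+1$ or $L+\frac12$.

Suppose that $a_i=L+1$. The sequence can leave an integer value only at an
ascent, and no ascent in the window starts from $L+1$. So $a_{t'}=a_i$.

It remains to see that $a_{t'}\ge L+\frac12$. The root $\delta_{t'}$ lies in
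$\oPhi$, being obtained from $\delta_{i-1}=\beta_i$ by reflections in roots of
$\oPhi$. By \eqref{eq:slope} with $y=x$, and by \eqref{eq:below}, we get
$a_{t'}=L+1$ if $\delta_{t'}>0$, and $a_{t'}=L+\frac12$ if $\delta_{t'}<0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $J':=Y(J)$. The products of the affine reflections selected by $J$ and by
$J'$ in the window both fix $x$, and both have linear part $w_t^{-1}w_{t'}$. So
they are equal, and $\hw_i(J')=\hw_i(J)$ for all exterior $i$. Taking $i=n$
gives $\mu(J')=\mu(J)$.

For $j$ in the window we have
$\inner{\lambda}{\beta_j^\vee}-l_j=\inner{\lambda+x}{\beta_j^\vee}$. Thus the
window contributes $\inner{\lambda+x}{\xi}$ to each of the two heights, where
$\xi$ is the common weight of the two paths from $w_t$ to $w_{t'}$. The other
terms are unchanged, so $\hgt(J')=\hgt(J)$.

The number $a_i$ depends only on $\hw_i$ and $A_i$, so it is the same for $J$
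and $J'$ when $i$ is exterior. By Lemma~\ref{lem:max}, applied to both subsets,
so is $a_i^*$. In particular, $J$ and $J'$ have the same $N$. By
Proposition~\ref{prop:run}, either $f_p(J)=f_p(J')=\Bzero$, or both are nonzero
and $w_i(f_p(J'))=w_i(f_p(J))$ for all exterior $i$. By \eqref{eq:Y}, this says
that $f_p(J')=Y(f_p(J))$.
\end{proof}

\begin{example}
We use the type $A_2$ data of \cite[Example~3.1]{LL2}, writing $ij$ for the
root $\varepsilon_i-\varepsilon_j$:
\begin{align*}
\Gamma&=(12,13,23,13,\mathbf{23},\mathbf{13},\mathbf{12},13),
&J&=\{1,2,3,6,7,8\},\\
\Gamma'&=(12,13,23,13,\mathbf{12},\mathbf{13},\mathbf{23},13),
&J'&=\{1,2,3,5,7,8\}.
\end{align*}
Here $t=4$ and $t'=7$. For $p=0$, the two sequences $(a_0,\ldots,a_8)$ are
\[
\bigl(\tfrac32,\tfrac32,1,1,2,2,\tfrac52,\tfrac52,2\bigr)
\qquad\text{and}\qquad
\bigl(\tfrac32,\tfrac32,1,1,2,2,2,\tfrac52,2\bigr),
\]
so $N=2$. The operator $f_0$ reflects $w_4,w_5$ for $J$, and $w_4,w_5,w_6$ for
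$J'$. In both cases the only exterior index affected is $4$. Accordingly, $Y$
sends $f_0(J)=\{1,2,3,4,7,8\}$ to $f_0(J')=\{1,2,3,4,5,8\}$.
\end{example}

\section{Further properties of the quantum Yang--Baxter moves}
\label{sec:further}

\subsection{Reduction to rank 2}
The tables of moves in \cite{LL2} rest on Theorem~5.3 of that paper, which can
be read off from \eqref{eq:T}. Let $\overline W$ be the Weyl group of $\oPhi$.
Each $w\in W$ factors uniquely as $\lfloor w\rfloor\overline w$, with
$\overline w\in\overline W$ and $\lfloor w\rfloor\oPhi^+\subseteq\Phi^+$.

\begin{proposition}
If $w\to ws_\beta$ is an edge of $\QB(W)$ with $\beta\in\oPhi^+$, then
$\overline w\to\overline ws_\beta$ is an edge of $\QB(\overline W)$.
\end{proposition}

\begin{proof}
In any finite root system, \eqref{eq:T} is equivalent to \eqref{eq:edge}. Since
$\chi(w\eta)=\chi(\overline w\eta)$ for $\eta\in\oPhi$, the sum \eqref{eq:T}
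for $\overline w$ in $\oPhi$ consists of the terms of the sum for $w$ with
$\eta\in\oPhi$. Of these, $T(\beta)=1$ and the others vanish.
\end{proof}

Hence a move can be computed in $\QB(\overline W)$, from $\overline{w_t}$ and
$\overline{w_{t'}}$ alone.

\subsection{Independence of the sequence of moves}
The next theorem is \cite[Conjecture~3.12]{LL2}. We follow Tits's induction on
closed sequences of braid moves; see \cite[Chapter~2]{Ron}. An analogous
statement for classical alcove walks appears in \cite{Wan}. For the standard
facts on Coxeter groups used below, see \cite{BB}.

\begin{theorem}\label{thm:flat}
For any $\lambda$-chains $\Gamma$ and $\Gamma'$, all compositions of moves
$\A(\Gamma)\to\A(\Gamma')$ are equal.
\end{theorem}

\begin{proof}
The $\lambda$-chains correspond to the reduced words of the element
$g\in W_{\rm aff}$ with $g(A_\circ)=A_\circ-\lambda$ \cite{LP1}. The reversals
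correspond to the braid moves, since by Lemma~\ref{lem:point} a window turns
around a face of codimension $2$. Consider the graph whose vertices are these
words and whose edges are the braid moves. Each walk in it induces a bijection
of admissible subsets. Call a connected subgraph \emph{flat} if all its closed
walks induce the identity.

For a prefix $\pi$ of a reduced word of $g$, let $G_\pi$ be the subgraph of
words beginning with $\pi$; it is connected. We prove that $G_\pi$ is flat by
downward induction on the length of $\pi$. This is trivial for a full word, and
the empty prefix gives the theorem.

Write $g=\pi y$ with $y\neq 1$, and let $E$ be the left descent set of $y$. It
generates a finite group, whose longest element $w_E$ satisfies $y=w_Ez$ with
lengths adding. Fix a reduced word for $z$. Let $K\subseteq G_\pi$ be the
connected subgraph of the words
\[
\pi\cdot(\text{a reduced word of }w_E)\cdot z .
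\]

\emph{Step $1$: $K$ is flat.} The middle factor crosses exactly the hyperplanes
containing a certain face, each from its positive side. So it lists the
positive roots of a root subsystem. As the factor varies, it gives all the
reflection orderings of this subsystem \cite{Dye}. One of them is the
restriction of a reflection ordering of $\Phi^+$. For that word,
Theorem~\ref{thm:bfp}(1) shows that an admissible subset is determined by the
$w_i$ with $i$ not interior to the middle factor. The moves in $K$ preserve
these $w_i$. So the closed walks in $K$ based at that word induce the identity,
and hence all closed walks in $K$ do.

\emph{Step $2$: reduction to $K$.} The subgraphs $G_{\pi s}$, for $s\in E$,
partition the vertices of $G_\pi$, and they are flat by induction. Each meets
$K$ in a nonempty connected subgraph. An edge between two different ones has
the form
\[
\pi\,(ss's\cdots)\,\tau\ \longleftrightarrow\ \pi\,(s'ss'\cdots)\,\tau .
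\]
Braid moves within $\tau$ can make it end with the chosen word for $z$, which
carries this edge into $K$. By \eqref{eq:Y}, moves with disjoint windows
commute. So the edge induces the same bijection as a walk in $G_{\pi s}$,
followed by an edge of $K$, followed by a walk in $G_{\pi s'}$.

Make these replacements in a closed walk of $G_\pi$ based in $K$. The result
consists of edges of $K$ and of walks in the $G_{\pi s}$ with both ends in $K$.
By flatness, each of the latter can be replaced by a walk in $K\cap G_{\pi s}$.
We obtain a closed walk in $K$, and Step~1 applies.
\end{proof}

\begin{corollary}\label{cor:all}
The bijection $\Psi_{\bd,\Gamma}$ does not depend on the moves used to define
it, and Corollary~{\rm\ref{cor:R}} holds without the perfectness hypothesis.
\end{corollary}

\begin{proof}
The first claim is immediate. In \cite{LNSSS2}, the map $\Psi_\bd$ is a
bijection onto the crystal of quantum Lakshmibai--Seshadri paths of shape
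$\lambda$, which does not involve $\bd$, followed by an isomorphism of that
crystal with $B^{\otimes\bd}$ respecting all arrows. The uniqueness of $R$
therefore gives $\Psi_{\bd'}=R\circ\Psi_\bd$. By Theorem~\ref{thm:flat},
applying $Z$ and then moving from $\Gamma'$ to $\Gamma_{\rm lex}$ is the same
as moving from $\Gamma$ to $\Gamma_{\rm lex}$. Hence
$\Psi_{\bd',\Gamma'}\circ Z=R\circ\Psi_{\bd,\Gamma}$.
\end{proof}

\end{document}
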